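\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Semiclassical Limit on the Line\\ When the Force Is Not a Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Wigner function of a quantum particle in a potential $V$ formally converges to a solution of Liouville's equation. If $V'$ is not a function, this equation contains an undefined product. We prove that on the line the classical limit nevertheless holds, strongly in $L^2$ and through turning points, whenever $V$ is continuous and has vanishing mean quadratic variation. This covers continuous potentials in $BV$ or in $H^{1/2}$, and all H\"older exponents above $1/2$. The threshold is sharp: the limit fails for a potential of class $C^{1/2}$.

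For an arbitrary $BV$ potential we also compute the limit at energies above $\sup V$. Only the jumps reflect, and reflected rays interfere. In the presence of turning points, a single jump can prevent convergence.
\end{abstract}

\section{Introduction}

A quantum particle on the line is governed by the Schr\"odinger equation
\begin{equation}\label{eq:S}
 ih\,\partial_t\psi=H\psi,\qquad H=-h^2\partial_x^2+V(x),
\end{equation}
and a mixed state $A$ evolves into $e^{-itH/h}Ae^{itH/h}$. Up to a constant factor, the Wigner function of $A$ is its Weyl symbol. Thus \eqref{eq:S} induces a unitary group $U_h(t)$ on the space $L^2(\R^2)$ of Wigner functions. The correspondence principle predicts that, as $h\to0$, $U_h(t)f_o$ converges to the solution of
\begin{equation}\label{eq:L}
 \partial_tf+2\xi\,\partial_xf=V'(x)\,\partial_\xi f,\qquad f(0)=f_o .
\end{equation}
How much regularity of $V$ does this require?

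The question goes back to Lions and Paul~\cite{LP}. They showed that weak limits solve \eqref{eq:L} if $V\in C^1$ or, for $L^2$ data, if $V\in H^1_{\rm loc}$, and they identified the limit for $V\in C^{1,1}$. The identification was extended to Lipschitz potentials with $BV$ gradient in~\cite{AFFGP,FLP}; see also~\cite{AP,FGL}. In one dimension, the uniqueness theory for \eqref{eq:L} reaches rougher forces~\cite{ABC,BD,Hau}. Propagation across a hypersurface where $V$ is only absolutely continuous is proved in~\cite{GW}. In all these works the force is a function.

When $V'$ is a singular measure, or just a distribution, the right hand side of \eqref{eq:L} has no meaning. Isolated jumps are understood~\cite{Miller}: they reflect part of the wave, which motivates the kinetic models with interface conditions in~\cite{JMS,JN}. To our knowledge, the limit was not known for the Cantor staircase, for a dense set of jumps, or for any nowhere differentiable potential.

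We determine the threshold in one dimension. Theorem~\ref{thm:main} shows that the limit is classical motion at constant energy as soon as $V$ is continuous and has half a derivative, in the sense of {\bf(V.2)} below. Theorem~\ref{thm:sharp} shows that the $o$ in that condition cannot be replaced by $O$. Theorem~\ref{thm:BV} gives the limit above the barrier for every $BV$ potential. As in~\cite{AFFGP,FLP}, the results concern mixed states, or most wave packets, rather than each individual wave function.

The proof of the main theorem never differentiates $V$. The continuity equation at fixed energy passes to the limit for any potential, and it takes care of the turning points. One more equation is needed, expressing the absence of reflection elsewhere. We derive it from an estimate on the transmission coefficient, averaged over the energy. This estimate is a semiclassical version of the sum rule method of Deift and Killip~\cite{DK}, localized in energy in the spirit of~\cite{Den,Killip}. The exponent $1/2$ also arises for Stark operators~\cite{CK} and for randomly layered media~\cite{FGPS}.

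Section~\ref{sec:main} defines the classical flow and states the main theorem and its sharpness. Wave packets and $BV$ potentials are treated in Section~\ref{sec:appl}. Section~\ref{sec:tech} contains the proofs.

\section{Assumptions and Main Result}\label{sec:main}

We write $D=-i\partial_x$, denote points of the phase space by $\zeta=(x,\xi)$, and set
\[
 p(x,\xi)=\xi^2+V(x),\qquad k(x,E)=\sqrt{E-V(x)} .
\]
The potential is real and satisfies:
\begin{description}
\item[(V.1)] $V$ is continuous and $V(x)\ge-C(1+x^2)$;
\item[(V.2)] for every $R>0$, $\displaystyle\int_{-R}^R|V(x+\delta)-V(x)|^2\,dx=o(\delta)$ as $\delta\to0+$.
\end{description}
The lower bound makes $H$ essentially self-adjoint on $C_c^\infty(\R)$, see~\cite[Chapter~X]{RS}. Condition {\bf(V.2)} holds if $V\in H^{1/2}_{\rm loc}$, if $V$ has modulus of continuity $o(\sqrt\delta)$, or if $V$ is continuous with locally finite $q$--variation for some $q<2$.

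Newton's equation makes no sense for such $V$, but conservation of energy does. Call $E$ \emph{regular} if $k(\cdot,E)^{-1}\one_{\{V<E\}}$ is locally integrable on $\R$ and $E$ is not the value of $V$ at a local maximum point. Almost every $E$ is regular. Indeed, the first property follows from Fubini's Theorem, and each local maximum value is the maximum of $V$ on an interval with rational endpoints.

\begin{definition}\label{def:flow}
Let $\xi\ne0$ and let $E=p(x,\xi)$ be regular. Let $I$ be the component of $\{V<E\}$ containing $x$, and $\tau$ a primitive of $1/(2k(\cdot,E))$ on $I$. The \emph{classical flow} is
\[
 \Phi_t(x,\xi)=\big(x(t),\,\sigma(t)\,k(x(t),E)\big),\qquad \frac{d}{dt}\tau(x(t))=\sigma(t)\in\{-1,1\},
\]
where $x(0)=x$, $\sigma(0)=\operatorname{sign}\xi$, and $\sigma$ changes sign exactly when $x(t)$ reaches an endpoint of $I$.
\end{definition}

Finite endpoints are reached in finite time, while by {\bf(V.1)} infinite ones are not. Each regular energy level is thus a countable union of circles and lines, on which $\Phi_t$ acts by translation. Since $dx\,d\xi=d\tau\,dE$, the flow preserves the Lebesgue measure. For smooth $V$ it agrees a.e.\ with the Hamiltonian flow of $p$.

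\begin{theorem}\label{thm:main}
Let $V$ satisfy {\bf(V.1)} and {\bf(V.2)}. Then, for every $f_o\in L^2(\R^2)$ and every $t_*>0$,
\begin{equation}\label{eq:main}
 \lim_{h\to0}\ \sup_{|t|\le t_*}\big\|U_h(t)f_o-f_o\circ\Phi_{-t}\big\|_{L^2(\R^2)}=0 .
\end{equation}
\end{theorem}

By unitarity, $f_o$ may be replaced on the quantum side by any family converging to $f_o$ in $L^2$.

\begin{theorem}\label{thm:sharp}
There exists a compactly supported $V\in C^{1/2}(\R)$ for which \eqref{eq:main} fails for some $f_o$ and $t_*$.
\end{theorem}

This potential satisfies {\bf(V.2)} with $O(\delta)$ in place of $o(\delta)$, and lies in $H^s$ for all $s<1/2$. Hence $1/2$ is the threshold in both the H\"older and the Sobolev scales.

\section{Applications}\label{sec:appl}

\subsection{Wave Packets}

For $\zeta=(y,\xi)$ let $\psi_\zeta(x)=(\pi h)^{-1/4}e^{i\xi x/h-(x-y)^2/(2h)}$. At time $t$, the phase space distribution of this packet is the probability measure
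\[
 dm^h_{t,\zeta}(\zeta')=(2\pi h)^{-1}\big|\langle e^{-itH/h}\psi_\zeta,\psi_{\zeta'}\rangle\big|^2\,d\zeta' .
\]

\begin{corollary}\label{cor:packets}
Under {\bf(V.1)} and {\bf(V.2)}, for all $a\in C_c(\R^2)$ and $t\in\R$, the map $\zeta\mapsto\int a\,dm^h_{t,\zeta}$ converges to $a\circ\Phi_t$ in $L^2(\R^2)$.
\end{corollary}

In other words, most packets neither split nor spread, and they follow the trajectories of Definition~\ref{def:flow}.

\subsection{Potentials of Bounded Variation}

Theorem~\ref{thm:main} applies to every continuous $BV$ potential. Let now $V\in BV(\R)$ be arbitrary, taken left continuous, and let $\mathcal I$ be its jump set, which may be dense. For $E>\sup V$ and $x\in\mathcal I$, the reflection and transmission amplitudes of the step at $x$ are
\begin{equation}\label{eq:rs}
 r=\frac{k(x-,E)-k(x+,E)}{k(x-,E)+k(x+,E)},\qquad s=\sqrt{1-r^2}.
\end{equation}
A \emph{broken ray} $\gamma$ of energy $E$ is a motion with momentum $\pm k$ and velocity $\pm2k$ that reverses its direction finitely many times, and only at points of $\mathcal I$. Its \emph{amplitude} $a_\gamma$ is the product of a factor $r$ for each reflection from the left, $-r$ for each reflection from the right, and $s$ for each passage through a point of $\mathcal I$. Define
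\[
 \mathcal A_t(\zeta,\zeta')=\sum\big\{a_\gamma:\ \gamma\text{ is a broken ray of duration $t$ from $\zeta$ to $\zeta'$}\big\}.
\]
For given $t$ and $\zeta$, only countably many $\zeta'$ occur. We show below that the sums converge absolutely.

\begin{theorem}\label{thm:BV}
Let $V\in BV(\R)$ and let $K\subset(\sup V,+\infty)$ be a compact interval. Let $f_o,\varphi\in L^2(\R^2)$ be real and vanish outside $\{p\in K\}$. Then, as $h\to0$,
\begin{equation}\label{eq:BV}
 \int\varphi\;U_h(t)f_o\,d\zeta\ \longrightarrow\ \int f_o(\zeta)\sum_{\zeta'}\mathcal A_t(\zeta,\zeta')^2\,\varphi(\zeta')\,d\zeta
\end{equation}
weakly$^*$ in $L^\infty(0,+\infty)$, as functions of $t$.
\end{theorem}

Thus the Cantor part of $V'$ reflects nothing. For one jump, \eqref{eq:BV} is the usual kinetic model, in which a particle is reflected with probability $r^2$. With three jumps $x_1<x_2<x_3$, that model is in general wrong. Exactly two transmitted rays cross each of the two layers three times, and they have the same duration. Their amplitudes are $c\,r_2^2$ and $-c\,s_2^2$, where $c=s_1s_2s_3r_1r_3$. If the travel times of the layers are rationally independent, \eqref{eq:BV} gives the weight $c^2(r_2^2-s_2^2)^2$, whereas independent reflections give $c^2(r_2^4+s_2^4)$. Such interference is well known for finitely many interfaces, see~\cite{FGPS,JSS}.

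When jumps and turning points occur together, there may be no limit at all.

\begin{proposition}\label{prop:no}
Let $V(x)=x^2+\one_{\{x>0\}}$. There exists a real $f_o\in L^2(\R^2)$ such that $t\mapsto\int f_o\,U_h(t)f_o\,d\zeta$ has no weak$^*$ limit in $L^\infty(0,+\infty)$ as $h\to0$.
\end{proposition}

\section{Technical Details}\label{sec:tech}

Below, $C$ and $c$ are positive constants independent of $h\in(0,1]$. Cutoff functions are real.

\subsection{Preliminary Results}

Endow the Hilbert--Schmidt operators on $L^2(\R)$ with the product $\langle A,B\rangle_h=2\pi h\Tr(B^*A)$. The quantization
\[
 \Op(a)\psi(x)=\frac1{2\pi h}\iint e^{i(x-y)\xi/h}a(x,\xi)\,\psi(y)\,dy\,d\xi
\]
is unitary from $L^2(\R^2)$ onto this space. We write $A_h\to a$ if $A_h=\Op(a_h)$ with $a_h\to a$ in $L^2$. The Weyl symbol of $A_h$ and the symbol of $A_h^*$ are obtained from $a_h$ and $\bar a_h$, respectively, through Fourier multipliers of modulus one that tend pointwise to $1$. Hence $A_h\to a$ is equivalent to the convergence of the Weyl symbols to $a$, and also to $A_h^*\to\bar a$.

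\begin{lemma}\label{lem:calc}
Let $V$ be locally bounded, with $V\ge-C(1+x^2)$.
\begin{enumerate}
\item[(i)] If $A_h\to a$ and $g,\chi$ are bounded and continuous, then $g(H)A_h\to g(p)a$ and $\chi A_h\to\chi a$.
\item[(ii)] For $\chi,g\in C_c^\infty(\R)$ and $j=0,1$,
\[
 (H+i)^{-1}\chi\,(hD)^j\to\frac{\chi\,\xi^j}{p+i},\qquad g(H)\,\chi\,(hD)^j\to g(p)\,\chi\,\xi^j .
\]
\item[(iii)] Let $P_h$ be orthogonal projections. Every sequence $h\to0$ has a subsequence, and a measurable $\varpi:\R^2\to[0,1]$, such that $\langle P_hA_h,B_h\rangle_h\to\int\varpi\,a\,\bar b\,d\zeta$ whenever $A_h\to a$ and $B_h\to b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Left multiplication by $H$ is self-adjoint on the Hilbert--Schmidt operators. On symbols $a\in C_c^\infty(\R^2)$ it acts as $a\mapsto(\xi+hD)^2a+Va$, which tends to $pa$. These symbols form a core for multiplication by $p$. We obtain strong resolvent convergence, hence strong convergence of bounded continuous functions~\cite[Theorems~VIII.25 and~VIII.20]{RS}. Moreover, $\chi\Op(a)=\Op(\chi a)$.

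(ii) Let $a_j=\chi\,\xi^j/(\xi^2+i)\in L^2$. On Schwartz functions,
\[
 (H+i)\Op(a_j)=\chi\,(hD)^j+2jh\,(D\chi)+\Op(Va_j+h\,b_h),
\]
with $b_h$ bounded in $L^2$. Apply $(H+i)^{-1}$ and use (i), first for $j=0$ and then for $j=1$. The limit is $a_j-Va_j/(p+i)=\chi\xi^j/(p+i)$. The second claim follows from (i).

(iii) Left multiplication by $P_h$ defines an operator $0\le\Lambda_h\le1$ on symbols. Along a subsequence, $\Lambda_h$ converges weakly to some $\Lambda$. Each $\Lambda_h$ commutes with right multiplication by $e^{i\eta x}e^{i\eta'hD}$, that is, with the unitary map
\[
 a\mapsto e^{i(\eta x+\eta'\xi)}a(x,\xi+h\eta).
\]
This map and its adjoint converge strongly as $h\to0$. So $\Lambda$ commutes with multiplication by every $e^{i(\eta x+\eta'\xi)}$, and is therefore a multiplication operator.
\end{proof}

We recall the scattering theory of a bounded, compactly supported potential $W$, see~\cite[Chapter~5]{Yaf}. For $E>0$, let $u_E$ be the solution of $-h^2u''+Wu=Eu$ of the form
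\[
 u_E=E^{-1/4}\big(e^{i\sqrt Ex/h}+\mathsf r\,e^{-i\sqrt Ex/h}\big)\ \text{ near }-\infty,\qquad
 u_E=E^{-1/4}\,\mathsf s\,e^{i\sqrt Ex/h}\ \text{ near }+\infty .
\]
The transmission probability is $T_h(E)=|\mathsf s|^2=1-|\mathsf r|^2$, and it equals $\Im(hu_E'\bar u_E)$ at every $x$. There is an orthogonal projection $P_h$, commuting with $H_W=-h^2\partial_x^2+W$, such that for $g\in C_c(0,+\infty)$ the operator $g(H_W)P_h$ has kernel
\begin{equation}\label{eq:P}
 \frac1{4\pi h}\int g(E)\,u_E(x)\,\overline{u_E(y)}\,dE .
\end{equation}
We call $W\in C_c(\R)$ \emph{transparent} if $T_h\to1$ in $L^1_{\rm loc}(\max W,+\infty)$.

\subsection{Absence of Reflection}

\begin{lemma}\label{lem:sum}
Let $W\in C_c(\R)$ and $0\le g\in C_c^\infty(\max W,+\infty)$. Then
\[
 \int g(E)\log\frac1{T_h(E)}\,dE\le C\,Q(h),\qquad Q(h)=\frac1h\sup_{0<\delta\le h}\|W(\cdot+\delta)-W\|_{L^2}^2 .
\]
In particular, $W$ is transparent if it satisfies {\bf(V.2)}.
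\end{lemma}

\begin{proof}
Set
\[
 W_o(x)=\frac1h\int_0^hW(x+\delta)\,d\delta,\qquad w=W-W_o,\qquad e=|w|+h|W_o'| .
\]
Then $W_o\le\max W$ and $\|e\|_{L^2}^2\le4hQ(h)$. Fix an interval $(a,b)$ containing the supports of $W$ and of all the $W_o$. Let $z$ vary in the rectangle $\mathcal R=[E_1,E_2]+i[0,1]$, where $E_1>\max W$ and $\spt g\subset(E_1,E_2)$. The principal root $\kappa=\sqrt{z-W_o(x)}$ satisfies
\[
 \Re\kappa\ge c,\qquad \Im\kappa\ge c\Im z,\qquad |\kappa|\le C,\qquad h|\kappa'|\le Ce .
\]

Let $u$ solve $-h^2u''+Wu=zu$, with $u=e^{i\sqrt zx/h}$ for $x\ge b$. The flux $\Im(hu'\bar u)$ is positive for $x\ge b$ and has derivative $-h^{-1}\Im z\,|u|^2\le0$. Hence $u$ never vanishes, and $m=hu'/u$ satisfies
\[
 \Im m>0,\qquad hm'=w-\kappa^2-m^2 .
\]
Define $\rho=(m-i\kappa)/(m+i\kappa)$. Then $\rho(b)=0$, and $|\rho|\le C$ because $|m+i\kappa|\ge\Re\kappa$. Using $1-\rho=2i\kappa/(m+i\kappa)$, we compute
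\[
 h\rho'+2i\kappa\rho=\frac{w+ih\kappa'}{2i\kappa}\,(1-\rho)^2-\frac{h\kappa'}\kappa\,(1-\rho).
\]
The right hand side is bounded by $Ce$. Integrating from $b$ gives
\[
 |\rho(x)|\le\frac Ch\int_x^b\exp\big(-2c\,(y-x)\Im z/h\big)\,e(y)\,dy ,
\]
so that $\|\rho\|_{L^2(a,b)}\le C\|e\|_{L^2}/\Im z$ by Young's inequality. The function
\[
 F(z)=\frac1h\int_a^b\frac{h\kappa'-iw}{\kappa}\,\rho\,dx
\]
is continuous on $\mathcal R$ and holomorphic in its interior, and we have shown that
\begin{equation}\label{eq:F}
 |F(z)|\le C\,Q(h)/\Im z .
\end{equation}

For real $z=E$ we have $1-|\rho|^2=4\kappa\Im m/|m+i\kappa|^2$ and $h(\log\Im m)'=-2\Re m$. Therefore
\[
 h\,\partial_x\log(1-|\rho|^2)=\frac{h\kappa'}\kappa-2\Re\frac{w+ih\kappa'}{m+i\kappa}=\Re\Big(\frac{h\kappa'-iw}\kappa\,\rho\Big).
\]
Since $|\rho(a)|=|\mathsf r|$, integration over $(a,b)$ yields $\log(1/T_h(E))=\Re F(E)$.

Finally, let $\tilde g(E+i\eta)=\big(g(E)+i\eta g'(E)\big)\theta(\eta)$, with $\theta$ smooth, equal to $1$ near $0$ and to $0$ near $1$. Then $|\bar\partial\tilde g|\le C\eta$. By Green's formula and \eqref{eq:F},
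\[
 \Big|\int gF\,dE\Big|\le2\iint_{\mathcal R}|\bar\partial\tilde g|\,|F|\,dE\,d\eta\le C\,Q(h).\qedhere
\]
\end{proof}

The next lemma turns this information on the total transmission into information at every point of the phase space.

\begin{lemma}\label{lem:P}
Let $W$ be transparent, $p_W=\xi^2+W$, $g\in C_c^\infty(\max W,+\infty)$ and $\chi\in C_c^\infty(\R)$. Then, for $j=0,1$,
\[
 P_h\,g(H_W)\,\chi\,(hD)^j\to\one_{\{\xi>0\}}\,g(p_W)\,\chi\,\xi^j .
\]
\end{lemma}

\begin{proof}
Let $C_j=g(H_W)\chi(hD)^j$, so that $C_j\to c_j=g(p_W)\chi\xi^j$. Take a subsequence and $\varpi$ as in Lemma~\ref{lem:calc}(iii). By \eqref{eq:P},
\[
 \langle P_hC_0,C_1\rangle_h=\frac12\int g(E)^2\int\overline{\chi u_E}\;hD(\chi u_E)\,dx\,dE=\frac12\int g^2\,T_h\,dE\int\chi^2\,dx .
\]
In the limit,
\[
 \int\varpi\,\xi\,c_0^2\,d\zeta=\frac12\int g^2\,dE\int\chi^2\,dx=\int\one_{\{\xi>0\}}\,\xi\,c_0^2\,d\zeta .
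\]
Now $(\one_{\{\xi>0\}}-\varpi)\,\xi\ge0$, and $g,\chi$ are arbitrary. Hence $\varpi=\one_{\{\xi>0\}}$ a.e.\ on $\{p_W>\max W\}$.

The symbol of $P_hC_j$ converges weakly to $\varpi c_j$. Its squared norm is $\langle P_hC_j,C_j\rangle_h$, which tends to $\int\varpi c_j^2\,d\zeta=\|\varpi c_j\|_{L^2}^2$. So the convergence is strong, and the limit does not depend on the subsequence.
\end{proof}

\subsection{Convergence to the Classical Flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal L_h$ and $\mathcal L$ be the skew-adjoint generators of $U_h(-t)$ and of $f\mapsto f\circ\Phi_t$. We exhibit a set $\mathcal D$ in the domain of $\mathcal L$ such that:
\begin{enumerate}
\item[(a)] for each $f\in\mathcal D$ there are $f_h$ in the domain of $\mathcal L_h$ with $f_h\to f$ and $\mathcal L_hf_h\to\mathcal Lf$;
\item[(b)] $(1-\mathcal L)\mathcal D$ spans a dense subspace of $L^2(\R^2)$.
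\end{enumerate}
These properties imply $(1-\mathcal L_h)^{-1}\to(1-\mathcal L)^{-1}$ strongly. By the Trotter--Kato Theorem, strong resolvent convergence of the generators gives strong convergence of the groups, locally uniformly in time~\cite[Chapter~IX]{Kato}. This is \eqref{eq:main}.

Let $\mathcal D$ consist of the following functions:
\begin{align}
 f&=\chi(x)\,g(p)^2, & \mathcal Lf&=2\xi\,\chi'\,g(p)^2, \label{eq:I}\\
 f&=\one_{\{\xi>0\}}\,\chi(x)^2g(p)^2, & \mathcal Lf&=\one_{\{\xi>0\}}\,2\xi\,(\chi^2)'\,g(p)^2. \label{eq:II}
\end{align}
In \eqref{eq:I}, $\chi,g\in C_c^\infty(\R)$ are arbitrary. In \eqref{eq:II}, $\chi\in C_c^\infty(J)$ for a bounded open interval $J$, and $g\in C_c^\infty(\sup_JV,+\infty)$. The formulas for $\mathcal Lf$ hold because along the flow $p$ is constant and $\dot x=2\xi$, and because $\xi$ stays away from $0$ on the support of $\chi g(p)$ in \eqref{eq:II}.

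\paragraph{Step 1: Proof of (a).}
Suppose that $A,B$ are Hilbert--Schmidt and $\frac ih[H,A]=B$ as forms on the domain of $H$. Then
\[
 e^{itH/h}Ae^{-itH/h}-A=\int_0^te^{it'H/h}Be^{-it'H/h}\,dt',
\]
so $\mathcal L_h$ maps the Weyl symbol of $A$ to that of $B$. Introduce the symmetric operator
\[
 M=\tfrac ih[-h^2\partial_x^2,\chi]=2\chi'\,hD-ih\chi''.
\]
For \eqref{eq:I}, take $A_h=g(H)\chi g(H)$, so that $\frac ih[H,A_h]=g(H)Mg(H)$. By Lemma~\ref{lem:calc}, and taking adjoints, these operators converge to $f$ and to $\mathcal Lf$.

For \eqref{eq:II}, add a constant to $V$ so that $\inf_JV=0$. Choose $\theta\in C_c^\infty(J;[0,1])$ equal to $1$ near $\spt\chi$, and let $W=\theta V$. Then $\max W\le\sup_JV$, and $W$ is transparent by Lemma~\ref{lem:sum}. Set
\[
 B_h=g(H_W)^2P_h,\qquad A_h=\chi B_h\chi .
\]
Since $B_h$ commutes with $H_W$ and $V=W$ near $\spt\chi$,
\[
 \tfrac ih[H,A_h]=\chi B_hM+(\chi B_hM)^* .
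\]
By Lemma~\ref{lem:P}, $A_h\to f$ and $\chi B_hM\to\one_{\{\xi>0\}}\,2\xi\chi\chi'g(p)^2=\frac12\mathcal Lf$.

\paragraph{Step 2: Proof of (b).}
Let $v\in L^2(\R^2)$ be orthogonal to $(1-\mathcal L)\mathcal D$. For $V(x)<E$, set $v_\pm(x,E)=v(x,\pm k(x,E))$, and recall that $dx\,d\xi=dx\,dE/(2k)$. By polarization, the squares in \eqref{eq:I} and \eqref{eq:II} may be replaced by arbitrary test functions. Use countably many $\chi$ and $J$. We find that a.e.\ $E$ is regular, satisfies $v_\pm(\cdot,E)\in L^2(dx/2k)$, and is such that, in the sense of distributions,
\begin{align}
 \partial_x\big((v_+-v_-)\one_{\{V<E\}}\big)&=-\frac{v_++v_-}{2k}\,\one_{\{V<E\}} &&\text{on }\R, \label{eq:cont}\\
 \partial_xv_+&=-\frac{v_+}{2k}&&\text{on }\{V<E\}. \label{eq:plus}
\end{align}
Fix such an $E$ and a component $I$ of $\{V<E\}$. These equations give $v_\pm=c_\pm e^{\mp\tau}$ on $I$.

The right hand side of \eqref{eq:cont} is locally integrable on $\R$. So $(v_+-v_-)\one_{\{V<E\}}$ has a continuous representative, which vanishes on the open set $\{V>E\}$. A finite endpoint $b$ of $I$ lies in the closure of this set, because $V(b)=E$ is not a local maximum value. Hence
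\[
 c_+e^{-\tau(b)}=c_-e^{\tau(b)}\qquad\text{at every finite endpoint $b$ of $I$.}
\]
If $I$ is unbounded to the right, then $\tau\to+\infty$ there, and square integrability gives $c_-=0$. If $I$ is unbounded to the left, then $c_+=0$. In every case the conditions at the two ends force $c_+=c_-=0$. Thus $v=0$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We show that transparency is necessary, and then construct a potential that is not transparent.

\paragraph{Step 1: If $V\in C_c(\R)$ satisfies \eqref{eq:main} for all $f_o$ and $t_*$, then $V$ is transparent.}
Take $P_h$ as in \eqref{eq:P} with $W=V$, and a subsequence and $\varpi$ as in Lemma~\ref{lem:calc}(iii). For $a\in L^2$, let $A_h(t)=e^{itH/h}\Op(a)e^{-itH/h}$. Then $A_h(t)\to a\circ\Phi_t$, while $\langle P_hA_h(t),A_h(t)\rangle_h$ does not depend on $t$. So $\varpi$ is invariant under $\Phi_t$. On $\{p>\max V\}$ it is thus a function of $p$ and $\operatorname{sign}\xi$ only.

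Let $g\in C_c^\infty(\max V,+\infty)$. Let $\chi_-,\chi_+\in C_c^\infty(\R)$ be translates of each other, of unit $L^2$ norm, supported to the left and to the right of $\spt V$. The two quantities
\[
 N_\pm=\langle P_hg(H)\chi_\pm,g(H)\chi_\pm\rangle_h
\]
then have the same limit. On the other hand, by \eqref{eq:P},
\[
 N_+=\int\frac{g^2\,T_h}{2\sqrt E}\,dE,\qquad N_-=\int\frac{g^2\,(2-T_h)}{2\sqrt E}\,dE+o(1).
\]
Hence $\int g^2(1-T_h)E^{-1/2}\,dE\to0$, and $V$ is transparent.

\paragraph{Step 2: Reflection at one scale.}
Fix a nonzero $\phi\in C_c^\infty((0,1/4);[0,1])$. We claim that there are $\varepsilon,c_*\in(0,1)$ with the following property. For every $Y\in C_c^\infty((0,1);[-1,1])$ and every large integer $N$, setting $h=1/N$, there are signs $\sigma_n$ such that the potential $Y+w$, with
\begin{equation}\label{eq:w}
 w(x)=\varepsilon\sqrt h\sum_{n=0}^{N-1}\sigma_n\,\phi(x/h-n),
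\end{equation}
satisfies $T_h\le1-c_*$ on a subset of $[3,4]$ of measure at least $1/8$.

Let $E\in[3,4]$ and $k=\sqrt{E-Y}\in[\sqrt2,\sqrt5]$. Let $v$ solve $-h^2v''+Yv=Ev$, with $v=E^{-1/4}e^{i\sqrt Ex/h}$ for $x\le0$. By the Liouville--Green approximation~\cite[Chapter~6]{Olver},
\[
 v=k^{-1/2}e^{iS/h}+O(h),\qquad hv'=ikv+O(h),\qquad S(x)=\int_0^xk,
\]
uniformly in $x$ and $E$, with constants depending on $Y$. Let $u$ be the solution for the potential $Y+w$ that equals $v$ for $x\le0$. Write $(u,u')=\alpha\,(v,v')+\beta\,(\bar v,\bar v')$. Then $|\alpha|^2-|\beta|^2=1$, and $X=(\alpha,\beta)$ solves
\[
 X'=\frac wh\,\mathcal MX,\qquad \mathcal M=\frac1{2i}\begin{pmatrix}|v|^2&\bar v^2\\-v^2&-|v|^2\end{pmatrix},\qquad X(0)=(1,0).
\]
For $N$ large, $|v|\le1$. So $X_n=X(nh)$ satisfies, with an absolute constant,
\[
 X_{n+1}=X_n+\varepsilon\sqrt h\,\sigma_n\mathcal M_nX_n+O(\varepsilon^2h)\,|X_n|,\qquad \mathcal M_n=\int\phi(y)\,\mathcal M(h(n+y))\,dy .
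\]

Choose the signs independently and uniformly. Since $X_n$ depends only on $\sigma_0,\dots,\sigma_{n-1}$, the terms $\sigma_n\mathcal M_nX_n$ are martingale differences. We obtain successively $\mathbb E|X_n|^2\le C$, then $\mathbb E|X_n-X_0|^2\le C\varepsilon^2$, and then
\[
 \mathbb E\,|\beta(1)-\varepsilon Z|^2\le C\varepsilon^4,\qquad Z=\sqrt h\sum_n\sigma_nb_n,\qquad b_n=\frac i2\int\phi(y)\,v(h(n+y))^2\,dy .
\]
On $\spt\phi$ we have $0\le2ky\le\sqrt5/2<\pi/2$. Hence $|b_n|\ge c_o$ for $N$ large, with $c_o>0$ depending only on $\phi$. Thus $\mathbb E|Z|^2\ge c_o^2$, while $\mathbb E|Z|^4\le3(\mathbb E|Z|^2)^2$. The Paley--Zygmund inequality gives $\mathbb P(|Z|\ge c_o/2)\ge3/16$. For $\varepsilon$ small, independently of $Y$, Chebyshev's inequality then gives
\[
 \mathbb P\big(|\beta(1)|\ge\varepsilon c_o/4\big)\ge1/8 .
\]
By Fubini's Theorem, for some choice of the signs this event holds on a set of energies of measure at least $1/8$. Finally, $1/T_h=1+|b|^2$, where $b$ is the coefficient of $E^{-1/4}e^{-i\sqrt Ex/h}$ in $u$ for $x\ge1$. Since $|b|\ge|\beta(1)|/2-O(h)$, the claim follows.

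\paragraph{Step 3: Superposition of scales.}
Define inductively $w_j$ as in \eqref{eq:w}, with $Y=w_1+\dots+w_{j-1}$ and $h=h_j$, where $h_1\le1/4$ and $h_{j+1}\le h_j/4$. Then $\sum_j\|w_j\|_\infty\le1$. Set $V=\sum_jw_j$. Summing the bounds
\[
 |w_j(x)-w_j(y)|\le C\min\big\{h_j^{1/2},\,h_j^{-1/2}|x-y|\big\}
\]
shows that $V\in C^{1/2}$.

For fixed $h$, the restriction of $T_h$ to $[3,4]$ depends continuously, in the uniform norms, on a potential supported in $[0,1]$. We can therefore let $h_j$ decrease so fast that $\sum_{l>j}w_l$ changes $T_{h_j}$ by less than $c_*/2$, for every $j$. Then $V$ is not transparent, and Step~1 concludes the proof.
\end{proof}

\subsection{Proofs Relative to Section~\ref{sec:appl}}

\begin{proof}[Proof of Corollary~\ref{cor:packets}]
Let $\mathcal G_h$ be the convolution with $(\pi h)^{-1}e^{-|\zeta|^2/h}$. The projection onto $\psi_{\zeta}$ has Weyl symbol $2e^{-|\cdot-\zeta|^2/h}$. Hence the map in the statement equals $\mathcal G_hU_h(-t)\mathcal G_ha$. The contractions $\mathcal G_h$ tend strongly to the identity, so Theorem~\ref{thm:main} applies.
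\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Let $G(x,y)$ be the kernel of $(H-z)^{-1}$, where $z=E+ih\lambda$ and $\lambda>0$.

\paragraph{Step 1: Reduction to the Green function.}
Consider first
\begin{equation}\label{eq:special}
 f_o=\chi_0^2\,g_0(p)^2\,\xi^j,\qquad\varphi=\chi_1^2\,g_1(p)^2\,\xi^l,\qquad j,l\in\{0,1\},
\end{equation}
with $\chi_0,\chi_1,g_0,g_1\in C_c^\infty(\R)$. By Lemma~\ref{lem:calc}, $g_0(H)\chi_0(hD)^j\chi_0g_0(H)\to f_o$, and similarly for $\varphi$. Set $g=g_0g_1$. By cyclicity of the trace, uniformly in $t$,
\[
 \int\varphi\,U_h(t)f_o\,d\zeta=\Big\langle\chi_1e^{-itH/h}g(H)\chi_0(hD)^j,\ (hD)^l\chi_1e^{-itH/h}g(H)\chi_0\Big\rangle_h+o(1).
\]
Multiply by $e^{-2\lambda t}$, integrate over $t>0$ and apply Plancherel's Theorem in $t$. This replaces $e^{-itH/h}$ by $h(H-z)^{-1}$, and $2\pi h\,dt$ by $dE$.

We may then replace $g(H)$ by $g(E)$. Indeed,
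\[
 \int\frac{|g(\mu)-g(E)|^2}{|\mu-E|^2}\,dE\le\frac C{1+\mu^2}.
\]
So, by Lemma~\ref{lem:calc}(ii), the squared Hilbert--Schmidt norm of the error in either factor has integral $O(h)$ with respect to $E$. Consequently
\begin{multline}\label{eq:Lap}
 \int_0^{+\infty}e^{-2\lambda t}\int\varphi\,U_h(t)f_o\,d\zeta\,dt\\
 =\iiint g(E)^2\,\chi_1(x)\chi_0(y)\;(-hD_y)^j\big(\chi_0(y)\,hG\big)\;\overline{(hD_x)^l\big(\chi_1(x)\,hG\big)}\,dx\,dy\,dE+o(1).
\end{multline}
So far we have used only the assumptions of Lemma~\ref{lem:calc}. From now on $\spt g_0,\spt g_1\subset K$.

\paragraph{Step 2: Expansion in multiple reflections.}
We use a $BV$ version of the Bremmer series~\cite{Bremmer}. Evaluate $k$, $r$ and $s$ at the complex energy $z$, with $E\in K$. Fix $y\notin\mathcal I$ and define $A_\pm$ by
\[
 hG(\cdot,y)=k^{-1/2}(A_++A_-),\qquad hD_x\,hG(\cdot,y)=k^{1/2}(A_+-A_-).
\]
These functions are bounded and locally $BV$. Introduce the measure
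\[
 \nu_z=\big(k(x-)+k(x+)\big)^{-2}\,V',
\]
whose atom at $x\in\mathcal I$ equals $r$. Away from $y$, both $G$ and $\partial_xG$ are continuous. This gives the junction conditions
\[
 A_+(x+)=s\,A_+(x-)-r\,A_-(x+),\qquad A_-(x-)=r\,A_+(x-)+s\,A_-(x+),\qquad x\in\mathcal I .
\]
By the chain rule in $BV$~\cite[Theorem~3.96]{AFP}, the non atomic part of the derivative of $A_\pm$ is that of $\pm\frac ihkA_\pm\,dx-A_\mp\,\nu_z$. This splitting, with the exact junction condition at the atoms and its linearization elsewhere, is the one used for balance laws in~\cite{CGH}. At $y$, the function $A_\pm$ jumps by $\pm q$, where $q=\frac i2k(y)^{-1/2}$.

For the open interval $J$ with endpoints $x$ and $x'$, set
\[
 \mathcal E(x,x')=\exp\Big(\frac ih\int_Jk\Big)\prod_{\mathcal I\cap J}s .
\]
Since $\Im k\ge ch\lambda$, and $s\le1$ at real energies, $|\mathcal E(x,x')|\le(1+O(h))\,e^{-c\lambda|x-x'|}$. Differentiate $x'\mapsto\mathcal E(x,x')A_\pm(x')$ and integrate from $\mp\infty$ to $x$. We get
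\begin{equation}\label{eq:int}
\begin{aligned}
 A_+(x-)&=q\,\mathcal E(x,y)\one_{\{y<x\}}-\int_{x'<x}\mathcal E(x,x')\,A_-(x'+)\,d\nu_z(x'),\\
 A_-(x+)&=q\,\mathcal E(x,y)\one_{\{y>x\}}+\int_{x'>x}\mathcal E(x,x')\,A_+(x'-)\,d\nu_z(x').
\end{aligned}
\end{equation}

For $E\in K$ we have $|\nu_E|\le C|V'|$, and the atoms of $|\nu_E|$ are bounded by a constant smaller than $1$. Moreover, every sufficiently short interval has arbitrarily small $|V'|$ measure once one point is removed. Hence there are $\lambda_o>0$ and $\vartheta<1$ such that
\begin{equation}\label{eq:contr}
 \int_{\pm(x'-x)>0}e^{-c\lambda_o|x-x'|}\,d|\nu_E|(x')\le\vartheta\qquad\text{for all }x\in\R,\ E\in K .
\end{equation}
Fix $\lambda\ge\lambda_o$. As $|\nu_z|\le(1+O(h))|\nu_E|$, for small $h$ the Neumann series of \eqref{eq:int} converges geometrically in the sup norm. For $x\notin\mathcal I\cup\{y\}$ it reads
\begin{equation}\label{eq:series}
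 hG(x,y)=\frac i{2\sqrt{k(x)k(y)}}\sum_{n\ge0}\int\alpha_\gamma(z)\,e^{iS_\gamma(z)/h}\,dV(x_1)\cdots dV(x_n).
\end{equation}
Here $\gamma$ runs over the paths from $y$ to $x$ that reverse direction exactly at $x_1,\dots,x_n\in\R$, and $S_\gamma=\int_\gamma k\,|dx|$. The weight satisfies $|\alpha_\gamma|\le C^{n+1}$, and at real energies $\alpha_\gamma\prod_mV'(\{x_m\})=a_\gamma$ if all $x_m$ are in $\mathcal I$.

The series for $hD_x\,hG$ is the same, with each path multiplied by its final momentum $\xi_{\rm out}=\pm k(x)$. Since $G$ is symmetric and $\alpha_\gamma$ is unchanged by reversing $\gamma$, the series for $-hD_y\,hG$ carries the initial momentum $\xi_{\rm in}=\pm k(y)$.

\paragraph{Step 3: Averaging over the energy.}
Insert these series in \eqref{eq:Lap}; derivatives of the cutoffs contribute $O(h)$. By geometric convergence and the Dominated Convergence Theorem, it suffices to pass to the limit in the integral over $E$ for each fixed pair of paths $\gamma,\gamma'$. We have
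\[
 e^{iS_\gamma(z)/h}=e^{iS_\gamma(E)/h}\,e^{-\lambda t_\gamma(E)}\,(1+o(1)),
\]
where $t_\gamma=\partial_ES_\gamma=\int_\gamma|dx|/(2k)$ is the duration of $\gamma$.

The phase $S_\gamma-S_{\gamma'}$ is real analytic on $(\sup V,+\infty)$. If it is not constant, the integral over $E$ tends to $0$ by the Riemann--Lebesgue Lemma. Suppose it is constant. Writing $|\gamma|$ for the length of $\gamma$, we have
\[
 S_\gamma-S_{\gamma'}=\sqrt E\,(|\gamma|-|\gamma'|)+O(E^{-1/2})\qquad\text{as }E\to+\infty .
\]
So $|\gamma|=|\gamma'|$ and the constant is $0$. Now
\[
 |\gamma|=\pm\,y\pm x+2\sum_m\pm\,x_m ,
\]
with signs determined by the directions of motion. Therefore the condition $|\gamma|=|\gamma'|$ defines a null set as soon as one reversal point is integrated against the non atomic part of $V'$. Only pairs of broken rays remain. For a.e.\ $(x,y)$, the same formula shows that they have the same initial direction and the same final direction. Thus \eqref{eq:Lap} converges to
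\begin{equation}\label{eq:lim}
 \iiint g(E)^2\chi_0(y)^2\chi_1(x)^2\sum_{t_\gamma\equiv t_{\gamma'}}a_\gamma a_{\gamma'}\,\xi_{\rm in}^j\,\xi_{\rm out}^l\,e^{-2\lambda t_\gamma}\,\frac{dx}{2k(x)}\,\frac{dy}{2k(y)}\,dE .
\end{equation}

For broken rays with the same endpoints and directions, $t_\gamma-t_{\gamma'}$ depends only on $E$ and on the reflections. These differences form a countable family of analytic functions. So, outside a countable set of energies, $t_\gamma(E)=t_{\gamma'}(E)$ is equivalent to $t_\gamma\equiv t_{\gamma'}$. Moreover, $dy\,dE/(2k(y))=d\zeta$, and $dx/(2k(x))=dt$ along the last leg of a ray. Hence \eqref{eq:lim} is the Laplace transform, at $2\lambda$, of the right hand side of \eqref{eq:BV}.

\paragraph{Step 4: Conclusion.}
A ray of duration $t$ has length at most $Ct$. By \eqref{eq:contr}, $\sum|a_\gamma|\le Ce^{Ct}$, where the sum is over the rays of duration $t$ with a given initial point, or with a given final point. For each fixed sequence of reflections, the map $\zeta\mapsto\zeta'$ preserves the measure. By Schur's test, the right hand side of \eqref{eq:BV} is bounded by $Ce^{Ct}\|f_o\|_{L^2}\|\varphi\|_{L^2}$. The left hand side is bounded by $\|f_o\|_{L^2}\|\varphi\|_{L^2}$.

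For the data \eqref{eq:special}, the Laplace transforms converge for all large $\lambda$. This identifies every weak$^*$ limit point and proves \eqref{eq:BV}. These data span a dense subspace of $L^2(\{p\in K\})$, so the general case follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
We use \eqref{eq:Lap} with $j=l=0$. Take a nonzero $g_0=g_1$ supported in $(2,3)$, and $\chi_0=\chi_1$ of unit $L^2$ norm supported in $(-\delta,0)$.

The solution of $-h^2u''+x^2u=zu$ that decays at $+\infty$ is a parabolic cylinder function. Its logarithmic derivative at $0$ is explicit, and the reflection and Stirling formulas give
\[
 \frac{hu'(0)}{u(0)}=-2\sqrt h\;\frac{\Gamma(\frac34-\frac z{4h})}{\Gamma(\frac14-\frac z{4h})}
 =i\sqrt z\;\frac{1-\rho}{1+\rho}\,(1+O(h)),\qquad \rho=-ie^{i\pi z/(2h)} .
\]
On $x<0$ we use this formula after reflection. On $x>0$ we use it with $z-1$ in place of $z$, which replaces $\rho$ by $\omega\rho$, where $\omega=e^{-i\pi/(2h)}$. Let $r,s$ be as in \eqref{eq:rs} at $x=0$, and $S(x)=\int_0^xk(\cdot,z)$. By the junction conditions and the Liouville--Green approximation, the solutions decaying at $-\infty$ and at $+\infty$ are, on $[-1,0]$ and up to $O(h)$,
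\[
 u_-=k^{-1/2}\big(e^{-iS/h}+\rho\,e^{iS/h}\big),\qquad u_+=k^{-1/2}\big(F_1e^{iS/h}+F_2e^{-iS/h}\big),
\]
where
\[
 (F_1,F_2)=\frac{(1+r\omega\rho,\ r+\omega\rho)}{1+r\omega\rho-\rho\,(r+\omega\rho)}=\big(1+r\rho,\ r+(r^2+\omega s^2)\rho\big)+O(\rho^2).
\]
With this normalization, $hG(x,y)=\frac i2u_-(x)u_+(y)+O(h)$ for $-1<x<y<0$.

Let $h\to0$ along a sequence on which $\omega$ is constant. In $|hG|^2$, the terms that oscillate in $x$ or $y$ disappear in the limit. Integration in $E$ averages over the argument of $\rho$, whose modulus is $\varepsilon=e^{-\pi\lambda/2}$. So \eqref{eq:Lap} converges to
\[
 (1+\varepsilon^2)\int\frac{g(E)^2}{4E}\Big(1+r^2+\varepsilon^2\big(r^2+|r^2+\omega s^2|^2\big)+O(\varepsilon^4)\Big)dE+O_\lambda(\delta).
\]
The quantity $|r^2+\omega s^2|^2$ equals $1$ for $\omega=1$, and $1-4r^2s^2<1$ for $\omega=-1$. Choose $\lambda$ large and then $\delta$ small. The two sequences then give different limits.
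\end{proof}

\end{document}
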